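\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}

\title{Optimal Resizable Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A resizable retrieval data structure stores $v$-bit values for a changing set of keys from $[U]$, in space that depends on the current number $n$ of keys. Kuszmaul, Putterman, Xu, Zhou, and Zhou recently achieved constant time with $nv+O(n\log\log(U/n)+n\log^{(k)}n)+U^\eps$ bits, for any constants $k$ and $\eps>0$. We find the leading constant and remove the $U^\eps$ term. Our constant-time data structure uses at most $nv+2n\log\log(U/n)+O(n\log^{(k)}n)+\polylog U$ bits. The $O(n\log^{(k)}n)$ term becomes $O(n)$ if the values are slightly shorter than $\log n$ bits, or if time is unrestricted. We prove a lower bound that matches to within $O(n)$ bits whenever $n\ge U^{\Omega(1)}$, even without deletions. For smaller $n$, our upper and lower bounds are both $nv+n\log\log U+n\log\log n$, up to $O(n\log\log\log n)$. We also obtain a resizable filter with deletions that has the optimal leading constant.
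\end{abstract}

\section{Introduction}

A retrieval data structure associates a $v$-bit value with each key of a set $\mathcal K\subseteq[U]$. The operation \texttt{Query}$(x)$ must return the value of $x$ if $x\in\mathcal K$, and may return anything otherwise. This freedom makes it unnecessary to store the keys, and a static set of $n$ keys fits in $nv+o(n)$ bits \cite{DP08}. The space used beyond $nv$ is called the \defn{redundancy}.

In the dynamic problem, one may also insert a key $x\notin\mathcal K$ with its value, or delete a key $x\in\mathcal K$. For a capacity $N$ fixed in advance, Demaine, Meyer auf der Heide, Pagh, and P\v{a}tra\c{s}cu \cite{DMPP06} obtained constant time and redundancy $O(N\log\log(U/N))$. This order of growth is optimal for $N^3\le U\le N^{O(1)}$ \cite{MPP05,KPXZZ25}. They asked for a \defn{resizable} version, with space governed by the current size $n=|\mathcal K|$. Bercea and Even \cite{BE22} gave a bound in terms of the largest size reached so far. Kuszmaul, Putterman, Xu, Zhou, and Zhou \cite{KPXZZ26} then answered the question, with constant-time operations and
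\begin{equation}\label{eq:old}
nv+O\bigl(n\log\log(U/n)+n\log^{(k)}n\bigr)+U^\eps
\end{equation}
bits for any constants $k$ and $\eps>0$. They also proved that redundancy $\Omega(n\log\log n)$ is necessary in polynomial universes. To our knowledge these are still the best bounds, although the sharp constant has since been found for the variant in which only the values change \cite{HKLZ26}.

Two gaps remain. First, the redundancy is known only up to a constant factor: the construction behind \eqref{eq:old} spends about $20\log\log(U/n)$ bits per key. So it is not known whether resizing makes retrieval more expensive at all. Second, the $U^\eps$ bits of hash functions cannot be released when the set shrinks. For $n\le U^\eps/\log U$, the bound \eqref{eq:old} is no better than that of a hash table.

\paragraph{This paper: The exact cost of resizing.}
We close both gaps. We use the word RAM with word size $w=\Theta(\log U)$, in which memory can be allocated and freed. Answers must always be correct, and the sequence of operations is fixed in advance. ``With high probability in $n$'' (w.h.p.) means with probability $1-O(n^{-c})$ at any given moment, for a constant $c$ of our choice. Logarithms are binary, and $\log^{(k)}$ is the $k$-fold logarithm, taken to be at least $1$.

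\begin{theorem}\label{thm:main}
Let $v=O(\log U)$ and let $k\ge1$ be a constant. For $n\le U/2$, put
\[
L=\log(U/n),\qquad \rho(n)=\log L+\log\min\bigl\{L,\ \log n\cdot(\log\log n)^2\bigr\}\ \le\ 2\log L .
\]
There is a resizable retrieval data structure for which the following hold, w.h.p.\ in $n$, whenever it stores $n\le U/2$ keys.
\begin{enumerate}
\item It occupies at most $nv+n\rho(n)+O(n\log^{(k)}n)+\polylog U$ bits.
\item Insertions, deletions, and queries take $O(1)$ time.
\item If $v+\log L=O(\log n/\log^{(k)}n)$, then the term $O(n\log^{(k)}n)$ improves to $O(n)$.
\end{enumerate}
Without the time bound, that term is $O(n)$ for all parameters.
\end{theorem}

No free randomness is assumed. The fingerprints of all keys come from one hash function with an $O(\log U)$-bit description.

\paragraph{A matching lower bound.}
A data structure can be tuned to any one size, so a lower bound has to concern a range of sizes.

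\begin{theorem}\label{thm:lower}
Let $1\le v\le O(\log U)$, let $N$ be a power of two with $\log^{11}U\le N\le U/2$, and let $L=\log(U/N)$. Suppose that, for every $n$ with $\max\{\sqrt N,\,N2^{-L/20}\}\le n\le N$, a retrieval data structure uses at most $n(v+r)$ bits after any $n$ insertions, either in expectation or with probability at least $1-1/\log U$. Then, regardless of its running time,
\[
r\ \ge\ \log L+\log\min\{L,\log N\}-O(1).
\]
\end{theorem}

For $n\ge U^{\Omega(1)}$, the optimal space is therefore
\[
nv+2n\log\log(U/n)\pm O(n).
\]
With a known capacity, a single $\log\log(U/n)$ per key suffices: one hashes keys to $\log N+\log L$ bits, and stores in full the expected $N/L$ keys that collide. Thus resizing at least doubles the leading term of the redundancy. For smaller $n$, our two theorems differ by $O(\log\log\log n)$ bits per key, and a term of this order is needed in any bound that holds at all sizes (Remark~\ref{rem:third}).

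The factor of two arises as follows. A key stored with $r$ redundant bits at size $n$ cannot be told apart from a $2^{-r}/n$ fraction of the universe. That fraction never shrinks, because the key is not seen again. So each doubling of the set \emph{covers} a further $2^{-r}$ of the universe. A new key that lands in the covered part must be remembered almost exactly, at a cost of $\Theta(L)$ bits, so the covered part should have density $O(1/L)$. This budget is shared among $\Theta(\min\{L,\log n\})$ doublings.

One question about time stays open. For $v=\Theta(\log n)$ and $U=3n$, constant time is incompatible with redundancy $O(n)$ \cite{LLYZ23,KPXZZ26}, so item~3 cannot hold for all parameters. We do not know whether the $n\log^{(k)}n$ term is needed for such long values when $U=n^{1+\Theta(1)}$.

\paragraph{Techniques and earlier ideas.}
Section~\ref{sec:trie} keeps the architecture of \cite{KPXZZ26}: a trie of fingerprints with a frontyard, a midyard, and a backyard, analyzed by the order of insertion. Storing spare fingerprint bits for later growth goes back to Pagh, Segev, and Wieder \cite{PSW13}, and tuning the lengths for a sharp constant to Liu, Yin, and Yu \cite{LYY20}. Our lengths are as short as Theorem~\ref{thm:lower} permits, which leaves no room for the search structures of \cite{KPXZZ26}. Section~\ref{sec:time} gives new ones. Their query time does not depend on how evenly the keys are hashed, and their size is controlled by counts of colliding \emph{pairs}. Constant independence is then enough, and this removes the $U^\eps$ term.

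Section~\ref{sec:lower} proves the lower bound. That a covered set must grow at every scale is the idea of the filter lower bound in \cite{PSW13}. That collisions with it are expensive underlies the lower bounds in \cite{MPP05,KPXZZ25}. We make the two costs add, while losing only $O(1)$ bits per key, by replacing the covered set with a concave function of posterior probabilities. The pinning technique \cite{Mon08,RT12} lets the argument work even when $U$ is close to $n$.

\paragraph{A corollary for resizable filters.}
A filter answers membership queries with no false negatives and with false-positive rate $\eps$. For $\eps\le1/\log U$ and $U=n^{1+\Theta(1)}$, Corollary~\ref{cor:filter} gives a constant-time resizable filter, with deletions, in
\[
n\log\eps^{-1}+n\log\log n+O(n\log^{(k)}n)
\]
bits. This matches the lower bound of \cite{PSW13} up to lower-order terms. The coefficient $1$ on $n\log\log n$ was known without deletions \cite{LYY20}. With deletions, the best bound was $n\log\eps^{-1}+O(n\log\log n)$ \cite{KPXZZ26}.

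\section{A Trie with Optimal Fingerprint Lengths}\label{sec:trie}

In this section we ignore running time. We work in a universe $[2^u]$ with $u\le\log U$, because Section~\ref{sec:rebuild} will split $[U]$ into several such universes. Fix once and for all an $O(1)$-wise independent hash function $h:[2^u]\to\{0,1\}^{u+6}$ (Appendix~\ref{sec:hash}). We identify bit strings with nodes of a binary trie. Two strings are \defn{comparable} if one is a prefix of the other.

\paragraph{Scales and epochs.}
Let $j_0=\lceil50\log w\rceil$. For $j_0\le i\le u+1$, define
\[
L_i=u-i+5,\qquad \lambda_i=i+\bigl\lceil\log L_i+\log\min\{L_i,\ i\log^2 i\}\bigr\rceil .
\]
Since $L_i\ge4$, the sequence $\lambda_i$ is nondecreasing and $\lambda_i\le u+6$. It also satisfies
\begin{equation}\label{eq:kraft}
\sum_{i=j_0}^{j}2^{i-\lambda_i}\ \le\ \sum_{i=j_0}^{j}\Bigl(\frac1{L_i^2}+\frac1{L_j\,i\log^2i}\Bigr)=O(1/L_j).
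\end{equation}

The data structure is rebuilt from time to time. Each rebuild has a \defn{scale} $j\in[j_0,u+1]$ such that at most $2^j$ keys are present. The times and scales of rebuilds do not depend on $h$. A rebuild starts an \defn{epoch}, during which we write
\[
M=2^j,\qquad L=L_j,\qquad \ell=j+\lceil\log L\rceil,\qquad \lambda=\lambda_j\ge\ell .
\]
The epoch is \defn{normal} if at most $M$ distinct keys are present in the course of it. Note that $L=O(w)=O(M^{1/50})$.

\paragraph{Storage structure.}
For each key $x$ we remember its value and a prefix $\tilde x$ of $h(x)$, its \defn{fingerprint}. There are three kinds of keys.
\begin{itemize}
\item A \defn{frontyard} key is either \defn{short}, with $|\tilde x|<\ell$, or \defn{regular}, with $\ell\le|\tilde x|\le\lambda$. Its \defn{address} is the first $\min\{\ell,|\tilde x|\}$ bits of $\tilde x$.
\item A \defn{midyard} key has $|\tilde x|>\ell$, and its address is $\tilde x$. Such keys are created only by rebuilds. Their ancestors at depth $\ell$ are marked \defn{crowded} for the whole epoch.
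\item A \defn{backyard} key is stored in full. It has $\tilde x=h(x)$ and no address.
\end{itemize}

\begin{invariant}\label{inv}
The addresses of distinct keys are incomparable. Hence so are their fingerprints.
\end{invariant}

\paragraph{Operations.}
To query or delete $x$, we first look in the backyard. If $x$ is not there, we find the address that is a prefix of $h(x)$. By Invariant~\ref{inv}, this is the address of $x$.

An inserted key $x$ goes to the backyard if some frontyard address is a prefix of $h(x)$, if $h(x)$ lies below a crowded node, or if the set now has more than $M$ keys. Otherwise $x$ becomes regular, and $\tilde x$ is the first $\lambda$ bits of $h(x)$.

A rebuild reclassifies all keys at once, using the old fingerprints and the new $\ell$ and $\lambda$.
\begin{enumerate}
\item A key outside the backyard becomes short if $|\tilde x|<\ell$. It goes to the midyard if it shares its first $\ell$ fingerprint bits with another key outside the backyard. Otherwise it becomes regular.
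\item A backyard key becomes regular if the first $\ell$ bits of $h(x)$ are incomparable with the fingerprints of all other keys. Otherwise it stays in the backyard.
\item Regular fingerprints longer than $\lambda$ bits are cut to $\lambda$ bits.
\end{enumerate}
These rules preserve Invariant~\ref{inv}, so queries are always answered correctly.

\paragraph{Space usage.}
A key has \defn{rank} $W$ if it is the $W$-th oldest key now present, where age is measured from the latest insertion. Let $i(W)=\max\{j_0,\lceil\log W\rceil\}$.

\begin{claim}\label{clm:length}
A key of rank $W$ has $|\tilde x|\ge\lambda_{i(W)}$.
\end{claim}
\begin{proof}
A fingerprint starts as $h(x)$, and is only ever cut to a length $\lambda_j$ at a moment when at most $2^j$ keys are present. At any such moment the $W$ oldest of the current keys were all present. So $j\ge i(W)$.
\end{proof}

This deterministic fact is all that we need to know about earlier epochs. By \eqref{eq:kraft},
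\begin{equation}\label{eq:cover}
\sum_{W=1}^{M}2^{-\min\{\ell,\lambda_{i(W)}\}}=O(1/L).
\end{equation}

\begin{claim}\label{clm:short}
There are $O(M/\min\{L,j\})$ short keys.
\end{claim}
\begin{proof}
Only rebuilds create short keys. Let a short key have rank $W$ at the rebuild, and let $i=i(W)\le j$. Then $\lambda_i\le\ell-1<j+\log L$. As $L_i\ge L$, this gives $2^i\min\{L,i\}<M$. If $i\ge j/2$, then $W\le2M/\min\{L,j\}$. Otherwise $W\le\sqrt M\le M/j$.
\end{proof}

\begin{claim}\label{clm:back}
In a normal epoch, w.h.p.\ in $M$, the midyard and the backyard hold $O(M/L)$ keys.
\end{claim}
\begin{proof}
Let $S$ be the set of keys present during the epoch. List first those present at the rebuild, by rank, and then the others. Put $d_y=\min\{\ell,\lambda_{i(W)}\}$ if $y$ has rank $W$ at the rebuild, and $d_y=\ell$ for the others. These numbers do not depend on $h$ and are nondecreasing along the list. Moreover $|\tilde y|\ge d_y$ throughout the rebuild and the epoch.

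Say that distinct $x,y\in S$ \emph{collide} if their hashes agree on the first $\min\{d_x,d_y\}$ bits. In a normal epoch, each rule that puts or keeps $x$ in the midyard or backyard exhibits another key $y$ whose fingerprint is comparable with the first $\ell$ bits of $h(x)$. (A crowded node has two such keys, so one differs from $x$.) Then $x$ and $y$ collide. By \eqref{eq:cover} we have $\sum_y2^{-d_y}=O(1/L)$, so Lemma~\ref{lem:pairs} bounds the number of colliding pairs by $O(M/L)+M^{2/3}=O(M/L)$.
\end{proof}

We keep the keys in two dictionaries. The \defn{front dictionary} maps each frontyard address to the value and the rest of the fingerprint, which take $v+\lambda-\ell+1$ bits. The \defn{side dictionary} maps midyard addresses and backyard keys to their values, and its universe has size $O(2^u)$. The \defn{ideal size} of a dictionary with $m$ keys from a universe of size $V$, and $b$-bit values, is $\log\binom Vm+mb$.

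\begin{lemma}\label{lem:space}
Suppose that $m$ keys are present in a normal epoch. W.h.p.\ in $M$, the ideal sizes of the two dictionaries sum to at most $m(v+\lambda-j)+O(M)$.
\end{lemma}
\begin{proof}
Let the dictionaries have $m_1$ and $m_2$ keys. Since $m_1\log(M/m_1)\le M$, the first has ideal size
\[
\log\binom{2^{\ell+1}}{m_1}+m_1(v+\lambda-\ell+1)\le m_1(v+\lambda-j)+O(M).
\]
Since $m_2=O(M/L)$ and $2^u\le M2^L$, the second has ideal size $m_2v+O\bigl(\frac ML\log(L2^L)\bigr)=m_2v+O(M)$.
\end{proof}

\section{Achieving Constant Time}\label{sec:time}

We use the following dictionary as a black box. Bender et al.\ prove the theorem for $w\le m^{o(1)}$. The range down to $m=w^{20}$, and the listing operation, are given in \cite[Theorem~3.4]{KPXZZ26}.

\begin{theorem}[\cite{BFKKL22,KPXZZ26}]\label{thm:dict}
For every constant $k$, there is a resizable dictionary for keys and values of $O(w)$ bits with the following guarantees, w.h.p.\ in its current size $m\ge w^{20}$. It exceeds its ideal size by $O(m\log^{(k)}m)$ bits. Insertions, deletions, and lookups take $O(1)$ time. It can be built, listed, or freed in $O(m)$ time.
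\end{theorem}

Each rebuild creates its dictionaries afresh, with new randomness. We pad each one with $\lceil\sqrt M\rceil$ dummy keys from a second copy of its universe. This costs $O(1)$ bits per entry and $O(w\sqrt M)$ bits more, and it makes the guarantees hold w.h.p.\ in $M$.

A backyard key or a regular key is now found with one lookup. For the other keys we need to learn the \emph{length} of the address. Short keys and midyard keys are not created during an epoch, so static structures can supply these lengths. A lookup in the front or side dictionary then tells us whether the address is still in use.

\subsection{Frontyard}

\begin{lemma}\label{lem:front}
Let $\Sigma$ be the set of short addresses after a rebuild. There is an $O(M)$-bit structure that finds in $O(1)$ time the member of $\Sigma$, if any, that is a prefix of a given $\ell$-bit string $y$. It can be built in $O(M)$ time from the sorted set $\Sigma$.
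\end{lemma}
\begin{proof}
Encode a string $z$ by the $(\ell+1)$-bit integer $z10\cdots0$. Suppose that $z\in\Sigma$ is a prefix of $y$. The integers that begin with $z$ form an interval. It contains the codes of $z$ and $y$, and by Invariant~\ref{inv} it contains no other code of $\Sigma$. So it suffices to find the predecessor and the successor of the code of $y$, and to test both.

We use the Elias--Fano layout. Split each code into $j$ high bits and $a=\ell+1-j$ low bits, where $2^a=O(L)=O(w)$. Write the number of codes with each high part in unary, in a vector of $O(M)$ bits with constant-time select \cite{Cla96}. This gives the range of ranks with a given high part, and the high part of a given rank. Pack the low parts into an array, in order of rank. Since $a=O(\min\{L,j\})$, Claim~\ref{clm:short} shows that the array has $O(M)$ bits.

It remains to search a sorted range of at most $2^a$ low parts. One word-parallel comparison \cite{FW93} searches $b=\Theta(w/a)$ consecutive entries. Keep every $b$-th entry in a second packed array. The range contains $O(1+2^a/b)=O(a)=O(b)$ of these samples. So $O(1)$ comparisons search the samples, and one more searches between two of them.
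\end{proof}

\subsection{Midyard}

With constant independence we cannot rule out crowded nodes that hold very many keys. We therefore use prefix expansion \cite{SV99}, with a stride chosen separately for each crowded node. Let $c_1$ be a large constant and let $c_2=12c_1$.

For a midyard key $x$, let $\hat x$ be the shortest prefix of $\tilde x$ that is not a prefix of any other midyard fingerprint. These strings are pairwise incomparable and longer than $\ell$. For a crowded node $z$, let $s_z\ge2$ be the number of midyard keys below it. Let $D_z$ be the maximum of $|\hat x|-\ell$ over these keys, and let $t_z=\lceil D_z/c_2\rceil$. The \emph{levels} of $z$ are the depths $\min\{\ell+it_z,\,u+6\}$ for $1\le i\le c_2$.

A static dictionary, the \defn{router}, maps each crowded node $z$ to $t_z$. For each midyard key $x$ below $z$, take the smallest level that is at least $|\hat x|$. The router maps every extension of $\hat x$ to that level to the number $|\tilde x|-\ell$. Given $h(x)$, we read $t_z$ and try the $c_2$ levels. Exactly one lookup succeeds, and it reveals $|\tilde x|$. The router also tells an insertion whether its node is crowded.

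\begin{lemma}\label{lem:mid}
W.h.p.\ in $M$, the router has $O(M/L)$ entries and ideal size $O(M)$.
\end{lemma}
\begin{proof}
Let $X_d$ count the pairs of keys, present at the rebuild, whose hashes agree on the first $d$ bits. By Lemma~\ref{lem:pairs}, w.h.p.\ $X_{\ell+i}\le2^{-i}M/L+M^{2/3}$ for all $0\le i\le c_1j$. By Markov's inequality, with probability $1-M^{2-c_1}$ we have $X_{\ell+i}=0$ for all $i>c_1j$.

Node $z$ contributes at most $1+s_z2^{t_z}\le1+s_z^2+4^{t_z}$ entries. It holds $\binom{s_z}2$ of the pairs counted by $X_\ell$, and at least one pair counted by $X_{\ell+D_z-1}$. So the number of entries is
\[
O\Bigl(\sum_{i=0}^{c_1j}4^{i/c_2}X_{\ell+i}\Bigr)=O\bigl(M/L+M^{1/6}M^{2/3}\bigr)=O(M/L).
\]
The universe has size $O(2^u)$ and the values have $O(\log L)$ bits. The bound on the ideal size follows as in Lemma~\ref{lem:space}.
\end{proof}

\subsection{Rebuilds}\label{sec:rebuild}

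Suppose that the previous epoch was normal and had scale $j\pm O(1)$. Then w.h.p.\ a rebuild takes $O(M)$ time and $O(M)$ words of scratch space, as follows. We list the old dictionaries and sort the fingerprints lexicographically, breaking ties among backyard keys by the key. W.h.p.\ no two hashes agree on more than $\ell+c_1j=O(j)$ bits, so radix sort on $O(j)$ bits suffices. Should it not, we use a comparison sort.

In sorted order, the fingerprints below any node are consecutive. So linear scans classify the keys and compute the strings $\hat x$. We fill the new dictionaries in this order, which makes the updates to each dictionary independent of its own randomness.

\paragraph{Deamortizing.}
As in \cite{KPXZZ26}, we split the keys into parts and rebuild one part at a time. Round $U$ up to a power of two. Let $P$ be the least power of two with $P\ge\log U$, and let $2^u=U/P$. Write a key as $(x',x'')\in[P]\times[2^u]$, and store $x''$ in part $x'\oplus g(x'')$. Here $g:[2^u]\to[P]$ is $O(1)$-wise independent and independent of $h$. This Feistel step (cf.\ \cite{ANS10}) is a bijection, so each part is a separate instance of Section~\ref{sec:trie}. The empty parts are set up in $\polylog U$ time, at scale $j_0+1$.

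Time is divided into \defn{rounds}. If a round begins with $n$ keys, we set $N=\max\{n,P2^{j_0}\}$. The round has $4P$ stages of $\lfloor N/(40P)\rfloor$ updates each. Every part receives four consecutive stages.
\begin{enumerate}
\item Create an empty dictionary, the \emph{journal}.
\item Freeze the part and rebuild it into a new copy. The scale is the least $j$ for which $2^j$ is at least both $2N/P$ and the size of the part. During this stage and the next, each update to the part is appended to a queue, and its effect (a new value, or ``deleted'') is written to the journal. Queries consult the journal first, and then the frozen copy.
\item With each update, replay two queued updates on the new copy. The queue is empty by the end of the stage, and the new copy takes over.
\item Free the old copy, the journal, and the scratch space.
\end{enumerate}
Each update performs $O(1)$ steps of the work of its stage. If work is left when a stage ends, we finish it at once. So each part evolves exactly as if it had been rebuilt instantly at the start of its second stage, on a schedule that does not depend on $h$.

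\begin{claim}\label{clm:normal}
W.h.p.\ in $N$, an epoch that starts in a round with parameter $N$ is normal and has $2N/P\le M<4N/P$.
\end{claim}
\begin{proof}
The epoch ends in the next round. At most $N+N/10+1.1N/10\le1.3N$ keys are present during these two rounds. The number of them in a given part is a sum of $O(1)$-wise independent indicators, one for each value of $x''$, and its mean is at most $1.3N/P$. For even $p=O(1)$, its $p$-th central moment is $O((N/P)^{p/2})$. As $N/P\ge\sqrt N$, it is at most $2N/P$ w.h.p.
\end{proof}

\paragraph{Concluding items 1 and 2 of Theorem~\ref{thm:main}.}
Fix a moment with $n$ keys, so that $N=\Theta(n+P2^{j_0})$. Apply Claim~\ref{clm:normal} to the current and previous epochs of all parts. Then fix $g$, and apply Lemmas~\ref{lem:space} and~\ref{lem:mid} and Theorem~\ref{thm:dict} to these epochs. Since $P\le M$ and $N=O(M^2)$, all the conclusions hold together w.h.p.\ in $N$.

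Each stage then needs $O(N/P)$ work, so every operation takes $O(1)$ time. The part under reconstruction, with its journal and scratch space, occupies $O(wN/P)=O(N)$ bits. Any other part, holding $m$ keys, occupies $m(v+\lambda_j-j)+O(M\log^{(k)}M)$ bits. If $n<P2^{j_0}$, the total is $\polylog U$. Otherwise $L_j=\log(U/n)+O(1)$ and $j\le\log n$, so $\lambda_j-j\le\rho(n)+O(1)$. Summing over the parts proves item~1.

If time is unrestricted, we store each dictionary as the index of its contents among all possibilities, and unpack one part per operation. This proves the last sentence of the theorem.

\subsection{Short Values}

We now prove item~3. As in the treatment of small keys in \cite{BFKKL22}, we let several records share a dictionary entry. Let $q$ be the least power of two with $q\ge\log^{(k+2)}M$. Use Theorem~\ref{thm:dict} with $k+2$ in place of $k$, so that an entry wastes $O(q)$ bits. It is enough to reduce the number of entries to $O(M/q)$.

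\paragraph{Packing a dictionary.}
Let $\gamma=Cq2^q$ for a large constant $C$, and cut the universe of the dictionary into $M/q$ equal intervals. Each interval holds up to $\gamma$ records. Any record that finds its interval full goes to an ordinary overflow dictionary. An array stores the number $e$ of records in each interval. These $e$ records are encoded jointly, by their index among all possibilities. The code is stored in a dictionary $T_e$, keyed by the interval.

By Vandermonde's identity, the codes have total length at most the ideal size of the packed records plus $M/q$. The array, the keys of all the $T_e$, and their waste take $O((M/q)(\log\gamma+q))=O(M)$ bits. Splitting the records between the intervals and the overflow dictionary costs $O(M)$ more.

In both cases below, a code has $O(\gamma(v+\log L+q))$ bits. We have $\gamma=o(\log^{(k)}M)$ and $\gamma q=o(j)$, so under the hypothesis of item~3 this is $o(j)$. A rebuild uses packing whenever the codes have at most $j/10$ bits. It then builds tables, in $o(M)$ time and space, that search, update, and list a code in $O(1)$ time per record.

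\paragraph{Case 1: $L\le q$.}
We pack the front dictionary, the side dictionary, and the router. Each has a universe of size $O(M2^L)$. So an interval has at most $\gamma$ possible keys, and nothing overflows.

\paragraph{Case 2: $L>q$.}
By Claims~\ref{clm:short} and~\ref{clm:back} and Lemma~\ref{lem:mid}, all entries other than regular keys number $O(M/q)$. We pack only the regular keys, indexed by their $\ell$-bit addresses. Let $S$ be the set of keys present during the epoch. Let $n_z$ of them hash to interval $z$, and let $\mu=|S|q/M\le q$ be the average. By Lemma~\ref{lem:pairs}, w.h.p.\ $\sum_z\binom{n_z}2\le|S|\mu/2+M^{2/3}$. Hence
\[
\sum_z(n_z-\mu)^2=2\sum_z\binom{n_z}2+|S|-|S|\mu=O(M).
\]
An interval can overflow only if $n_z\ge2q$, and then $n_z\le2(n_z-\mu)^2/q$. So $O(M/q)$ records overflow. This completes the proof of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:filter}
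Let $k$ and $\delta>0$ be constants, and let $U^{-O(1)}\le\eps\le1/\log U$. For sets of at most $U^{1-\delta}$ keys, there is a resizable filter with false-positive rate $\eps$ that supports insertions and deletions. W.h.p.\ in its current size $n$, operations take $O(1)$ time and the space is at most
\[
n\log\eps^{-1}+n\log\log U+O(n\log^{(k)}n)+\polylog U .
\]
\end{corollary}
\begin{proof}
As the value of $x$, store a fresh pairwise independent hash of $x$ with $v=\lceil\log\eps^{-1}-\log\log U\rceil+C$ bits, for a large constant $C$. Accept a query if it finds a record and the value matches.

An absent key finds a record only if its hash extends an address in its part. A key with an address has rank $W\le M$, and the address has at least $\min\{\ell,\lambda_{i(W)}\}$ bits. By \eqref{eq:cover}, a record is found with probability $O(1/L_j)$. Since $2^j=O(N)$ always, we have $L_j=\Omega(\log U)$. The false-positive rate is thus $O(2^{-v}/\log U)\le\eps$. Finally, $v+\rho(n)\le\log\eps^{-1}+\log\log U+O(1)$.
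\end{proof}

\section{The Lower Bound}\label{sec:lower}

We give the data structure free access to a random tape $\omega$. Its next state is determined by $\omega$, the current state, and the inserted pair. Its answers are determined by $\omega$ and the state.

Let $v\ge1$, $N=2^J\le U/2$, and $L=\log(U/N)$. We insert pairs $Z_s=(X_s,V_s)$ for $s=1,\dots,N$. The keys $X_s$ are uniformly random and distinct, and the values $V_s$ are independent and uniform. After $t$ insertions, let $D_t$ be the state, $K_t$ the key set, and $Q_t(x)$ the answer to a query $x$. Let $F_t=(Z_{t+1},\dots,Z_N)$ be the future input. Define the redundancy per key $r_j$ at size $2^j$ by
\[
H(D_{2^j}\mid\omega)=2^j(v+r_j).
\]
We prove a Kraft-type inequality, which is a converse to \eqref{eq:kraft}.

\begin{theorem}\label{thm:kraft}
Let $\mathcal J$ be the set of integers $j$ with $\max\{0,J-L/20\}\le j\le J$. There is a set $\mathcal E\subseteq\mathcal J$ with $|\mathcal E|\le r_J+O(1)$ such that
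\[
\sum_{j\in\mathcal J\setminus\mathcal E}2^{-r_j}=O(1/L).
\]
\end{theorem}

Throughout the proof, $\beta=2^{-L/20}$, so that $N/U=\beta^{20}$. The letter $x$ inside a probability or an expectation denotes an independent uniform element of $[U]$.

\subsection{Measuring the Covered Set}

Since the keys are distinct, future insertions carry a little information about past ones. Revealing a few random pairs makes this harmless. Let $b=\lceil\beta N\rceil$. Draw $i_1,\dots,i_b$ independently and uniformly from $\{1,\dots,N\}$, and draw $m$ uniformly from $\{0,\dots,b-1\}$. Put $R=\{i_1,\dots,i_m\}$ and $\Pi=(\omega,m,i_1,\dots,i_m,Z_R)$. Each index lies in $R$ with probability at most $\beta$. For a key $y$, define two rescaled posterior probabilities:
\[
p_t(y)=\frac UN\Pr[y\in K_t\mid D_t,\Pi],\qquad \hat p_t(y)=\frac UN\Pr[y\in K_t\mid D_t,F_t,\Pi].
\]
The first can be computed without knowing the future. The second will give us exact monotonicity in $t$.

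\begin{claim}\label{clm:pin}
For every $t\le N$, we have $\E|p_t(x)-\hat p_t(x)|\le3\beta^9$.
\end{claim}
\begin{proof}
First,
\[
I(Z_{\le t};F_t)=\sum_{i=0}^{t-1}\log\frac{U-i}{U-i-(N-t)}\le t\log(1+2N/U)\le3t\beta^{20}.
\]
Let $Y_a=(i_a,Z_{i_a})$ if $i_a\le t$, and $Y_a=(i_a,\bot)$ otherwise. Since $D_t$ is a function of $Z_{\le t}$ and $\omega$, the chain rule and data processing give
\[
\sum_{a=0}^{b-1}I(Y_{a+1};F_t\mid D_t,\omega,Y_{\le a})\le I(Z_{\le t};F_t\mid D_t,\omega)\le I(Z_{\le t};F_t).
\]
The term with index $a$ equals $\frac1N\sum_{s\le t}I(Z_s;F_t\mid D_t,\omega,Y_{\le a})$. Averaging over $a=m$, we get
\[
\sum_{s\le t}I(X_s;F_t\mid D_t,\omega,m,Y_{\le m})\le\frac Nb\cdot3t\beta^{20}\le3t\beta^{19}.
\]
Now $\Pi$ consists of $(\omega,m,Y_{\le m})$ and a part of $F_t$. Conditioning on that part cannot increase the information about $F_t$. So the numbers $I_s=I(X_s;F_t\mid D_t,\Pi)$ also sum to at most $3t\beta^{19}$.

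By Pinsker's inequality, the two posterior laws of $X_s$ are at expected $\ell_1$ distance at most $\sqrt{2I_s}$. By Cauchy--Schwarz, $\E|p_t(x)-\hat p_t(x)|\le\frac1N\sum_{s\le t}\sqrt{2I_s}\le\sqrt{6\beta^{19}}\le3\beta^9$.
\end{proof}

Let $\theta=\beta^2$ and $\psi(z)=z/(z+\theta)$. We measure the covered fraction of the universe by
\[
\delta_t=\E\,\psi(\hat p_t(x))\in[0,1].
\]

\begin{claim}\label{clm:grow}
For $t\le n\le N$, we have $\Pr[\hat p_t(x)\le2\theta\text{ and }\hat p_n(x)\ge3\theta]\le48(\delta_n-\delta_t)$. In particular, $\delta_t$ is nondecreasing.
\end{claim}
\begin{proof}
Write $z=\hat p_t(x)$ and $z'=\hat p_n(x)$. The triple $(D_n,F_n,\Pi)$ is a function of $(D_t,F_t,\Pi)$, and $K_t\subseteq K_n$. So $\E[z\mid D_n,F_n,\Pi,x]\le z'$. As $\psi'\ge0$, this gives $\E[\psi'(z')(z-z')]\le0$. The quantity
\[
\psi(z')+\psi'(z')(z-z')-\psi(z)=\frac{\theta}{z+\theta}\Bigl(1-\frac{z+\theta}{z'+\theta}\Bigr)^2
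\]
therefore has expectation at most $\delta_n-\delta_t$. It is nonnegative, and it is at least $\frac13\cdot\frac1{16}$ when $z\le2\theta$ and $z'\ge3\theta$.
\end{proof}

\subsection{The Cost of One Insertion}

Fix $j\in\mathcal J$ and let $n=2^j\ge\beta N$. Put
\[
a_j=\frac1n\sum_{t=0}^{n-1}\delta_t,\qquad \Delta_j=\delta_n-a_j\ge0 .
\]
Let $s$ be uniform in $\{1,\dots,n\}$, let $t=s-1$, and let $G=(s,\Pi,Z_{<s})$.

\begin{claim}\label{clm:chain}
$r_j\ge I(D_n;X_s\mid G)$. In particular, $r_j\ge0$.
\end{claim}
\begin{proof}
The indices in $\Pi$ are independent of the input and of $\omega$. Reveal the keys at the positions in $R$, then their values, and then $X_1,V_1,\dots,X_n,V_n$ in turn. By the chain rule, $H(D_n\mid\omega)$ is at least the sum of the information that $D_n$ carries about each item, given the earlier ones. Each of $V_1,\dots,V_n$ is uniform when first revealed, and is determined by $D_n$, $\omega$, and its key. So these values contribute $nv$. The terms for $X_1,\dots,X_n$ contribute $n\,I(D_n;X_s\mid G)$.
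\end{proof}

The next lemma adds the two costs. Its first term is the cost of landing in newly covered territory. Its second is the cost of landing in old territory.

\begin{lemma}\label{lem:cost}
$\displaystyle r_j\ \ge\ \log\frac1{\Delta_j+\beta^{1/4}}+\frac{L}{80}\,a_j-O(1)$.
\end{lemma}
\begin{proof}
The pair $(G,D_n)$ determines the sets
\[
T=\{y:p_t(y)>\beta^3\},\qquad A=\{y\notin T:p_n(y)\ge4\theta\},\qquad B=\{y\in T:Q_n(y)\ne Q_t(y)\},
\]
and $G$ alone determines $T$. We show that $A$ and $B$ are small but likely to contain $X_s$.

\emph{The sets are small.} If $x\in A$, then either the event of Claim~\ref{clm:grow} occurs, or $p$ and $\hat p$ differ by more than $\theta$ at time $t$ or at time $n$. By Claim~\ref{clm:pin} and Markov's inequality,
\begin{equation}\label{eq:A}
\Pr[x\in A]\le48\Delta_j+6\beta^7 .
\end{equation}
The event $Q_n(y)\ne Q_t(y)$ is determined by $(D_t,F_t,\Pi)$. By correctness it excludes $y\in K_t$, so it forces $\hat p_t(y)=0$. Thus $x\in B$ implies $|p_t(x)-\hat p_t(x)|>\beta^3$, and
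\begin{equation}\label{eq:B}
\Pr[x\in B]\le3\beta^6 .
\end{equation}

\emph{The sets are likely.} Let $\alpha=\Pr[s\notin R,\ X_s\in T]$. The function $\psi$ is $(1/\theta)$-Lipschitz, is at most $1$, and is at most $\beta$ on $[0,\beta^3]$. So $a_j\le\Pr[x\in T]+\beta+3\beta^7$. Given $G$ with $s\notin R$, the key $X_s$ is uniform on a set that omits at most $N$ keys. So $\alpha\ge\Pr[x\in T]-\beta-\beta^{20}$, and hence
\begin{equation}\label{eq:alpha}
\alpha\ge a_j-6\beta .
\end{equation}
If $s\notin R$, then $Q_n(X_s)=V_s$ is uniform and independent of $(G,X_s)$, whereas $Q_t(X_s)$ is determined by $(G,X_s)$. Since $v\ge1$,
\[
\Pr[s\notin R,\ X_s\in B]\ge\alpha/2 .
\]
Finally, by the definition of $p_n$,
\[
\Pr[p_n(X_s)<4\theta]=\frac1n\,\E\sum_{y}\frac NU\,p_n(y)\,\mathbf 1[p_n(y)<4\theta]\le\frac{4\theta N}n\le4\beta ,
\]
so that $\Pr[s\notin R,\ X_s\in A]\ge1-5\beta-\alpha$.

\emph{Combining the estimates.} Let $g=\Delta_j+\beta^{1/4}$. Define $\phi(y)=1+\mathbf 1_A(y)/g+\mathbf 1_B(y)/\beta$ if $s\notin R$, and $\phi(y)=1$ otherwise. Let $X'$ have the law of $X_s$ given $G$, independently of $D_n$. Then $I(D_n;X_s\mid G)$ is the relative entropy of $(G,D_n,X_s)$ with respect to $(G,D_n,X')$. By the variational formula for relative entropy,
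\[
I(D_n;X_s\mid G)\ge\E\log\phi(X_s)-\log\E\,\phi(X').
\]
When $s\notin R$, the key $X'$ takes each value with probability at most $2/U$. So \eqref{eq:A} and \eqref{eq:B} give $\E\,\phi(X')=O(1)$. Let $\Gamma=\log(1+1/g)$, and note that $0\le\Gamma\le1+\frac14\log\frac1\beta$. Since $A$ and $B$ are disjoint,
\[
\E\log\phi(X_s)\ge(1-5\beta-\alpha)\Gamma+\frac\alpha2\log\frac1\beta\ge\log\frac1g+\frac\alpha4\log\frac1\beta-O(1).
\]
Here we used $\beta\log(1/\beta)=O(1)$. The lemma now follows from \eqref{eq:alpha}, Claim~\ref{clm:chain}, and $\log(1/\beta)=L/20$.
\end{proof}

\subsection{Summing over Scales}

\begin{proof}[Proof of Theorem~\ref{thm:kraft}]
Let $y_j=La_j/80\ge0$. As $\delta_t$ is nondecreasing, for $j<J$ we have $a_{j+1}\ge(a_j+\delta_{2^j})/2$. Equivalently, $\Delta_j\le2(a_{j+1}-a_j)$. So $y_j$ is nondecreasing, and Lemma~\ref{lem:cost} gives
\begin{equation}\label{eq:step}
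2^{-r_j}=O\Bigl(\frac{2^{-y_j}(y_{j+1}-y_j)}L+2^{-L/80}\Bigr).
\end{equation}
Since $\Delta_J\le1$, the lemma also gives $y_J\le r_J+O(1)$.

Let $\mathcal E$ consist of $J$ and of those $j\in\mathcal J$, $j<J$, with $\lfloor y_{j+1}\rfloor>\lfloor y_j\rfloor$. Then $|\mathcal E|\le y_J+1\le r_J+O(1)$. Among the other $j$, those with $\lfloor y_j\rfloor=i$ have total increment $\sum(y_{j+1}-y_j)\le1$. Summing \eqref{eq:step} over $\mathcal J\setminus\mathcal E$ therefore yields
\[
O\Bigl(\frac1L\sum_{i\ge0}2^{-i}+|\mathcal J|\,2^{-L/80}\Bigr)=O(1/L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $r\le\log U$. Let $\tau=\lfloor\min\{L/20,J/2\}\rfloor$, and consider $n=2^j$ with $J-\tau\le j\le J$. A string of expected length $\sigma$ has entropy at most $\sigma+O(\log(\sigma+2))$. If instead the space bound fails with probability at most $1/\log U$, then the failure contributes at most $1+n(\log U+v)/\log U=O(n)$ to $H(D_n\mid\omega)$. In both cases $r_j\le r+O(1)$.

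If $L$ is bounded, we are done, because $r_j\ge0$. Otherwise $\tau\ge5\log L$, because $N\ge L^{11}$. If $r\ge\log(L\tau)$, we are again done. If not, then $|\mathcal E|\le2\log L+O(1)\le\tau/2$. Theorem~\ref{thm:kraft} now gives $(\tau/2)\,2^{-r}=O(1/L)$, that is, $r\ge\log L+\log\tau-O(1)$.
\end{proof}

\begin{remark}\label{rem:third}
The factor $(\log\log n)^2$ in $\rho(n)$ cannot be lowered to $\log\log n$. Take $J=\lfloor(\log U)/21\rfloor$, so that $\mathcal J=\{0,\dots,J\}$. Suppose that $r_j\le\log\log U+\log(j\log j)+O(1)$ for all $j$ with $C\log\log U\le j\le J$, where $C$ is a constant. Then $|\mathcal E|=O(\log\log U)$. The sum of $1/(j\log j)$ over the remaining $j$ in this range is unbounded as $U\to\infty$, which contradicts Theorem~\ref{thm:kraft}.
\end{remark}

\appendix
\section{Using a Small Hash Function}\label{sec:hash}

We use Dietzfelbinger's family \cite{Die96}. For a constant $\sigma$, let $e=u\binom\sigma2$. Let $h(x)$ be the top $u+6$ bits of $\sum_{i<\sigma}a_ix^i\bmod2^{e+u+6}$, where the coefficients $a_i$ are uniformly random. This function has an $O(w)$-bit description and is evaluated in $O(1)$ time.

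It is exactly $\sigma$-wise independent. Indeed, the values of the polynomial at $\sigma$ distinct keys are uniform on the image of a Vandermonde matrix. The determinant of that matrix is divisible by at most the $e$-th power of $2$, so the image contains every vector of multiples of $2^e$. The function $g$ is the top $\log P$ bits of an independent copy.

\begin{lemma}\label{lem:pairs}
For every constant $c$ there is a constant $\sigma$ with the following property. Fix distinct keys $x_1,\dots,x_m$ with $m\le M$, and lengths $d_1,\dots,d_m\le u+6$ with $\kappa=\sum_i2^{-d_i}\le M^{1/12}$. Let $X$ count the pairs $i<i'$ such that $h(x_i)$ and $h(x_{i'})$ agree on their first $d_i$ bits. Then $\E X\le M\kappa$, and $X\le\E X+M^{2/3}$ with probability $1-O(M^{-c})$.
\end{lemma}
\begin{proof}
The indicator $I_{ii'}$ of a pair has mean $2^{-d_i}$, which gives the bound on $\E X$. Let $p\ge12c$ be even, and take $\sigma=2p$. Each term in the expansion of $\E(X-\E X)^p$ involves at most $2p$ keys. So we may compute this moment as though $h$ were fully random.

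In that case the variables $\xi_{i'}=\sum_{i<i'}(I_{ii'}-2^{-d_i})$ form a martingale difference sequence with sum $X-\E X$. Given $h(x_{i'})$, the indicators in $\xi_{i'}$ are independent, and their means are still $2^{-d_i}$. Hence $\|\xi_{i'}\|_p=O(1+\kappa)$. Burkholder's inequality \cite{Bur73}, followed by the triangle inequality in $L^{p/2}$, gives
\[
\|X-\E X\|_p=O\Bigl(\bigl(\textstyle\sum_{i'}\|\xi_{i'}\|_p^2\bigr)^{1/2}\Bigr)=O\bigl((1+\kappa)\sqrt M\bigr)=O(M^{7/12}).
\]
By Markov's inequality, a deviation of $M^{2/3}$ has probability $O(M^{-p/12})=O(M^{-c})$.
\end{proof}

\end{document}
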